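\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}{Assumption}
\newcommand{\tf}{\mathtt F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gU}{\Upsilon}
\DeclareMathOperator{\Var}{Var}

\title[Pinning with non-summable correlations]{Sharp asymptotics of the free energy for the pinning model in a Gaussian environment with non-summable correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the pinning model in a stationary Gaussian environment with correlations $\rho_n\sim c_0n^{-a}$, $a\le1$. For $a<1$ and non-negative correlations, Berger proved that the free energy never vanishes, by means of a stretched exponential lower bound. We find the exact asymptotics of its logarithm, with no sign condition. The rate is explicit in terms of the best constant in an inequality of Hardy--Littlewood--Sobolev type. At weak disorder the formula holds up to a pseudo-critical point, outside a window of optimal polynomial order. If $\nu$ is the homogeneous critical exponent, the rate vanishes at that point when $\nu<2/a$ and jumps when $\nu>2/a$. For $a=1$ the decay is doubly exponential, and we identify its constant.
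\end{abstract}

\maketitle

\section{Introduction}

The criterion of Harris \cite{Harris} predicts when weak independent disorder changes a phase transition. Weinrib and Halperin \cite{WH} extended it to correlations decaying like $r^{-a}$. In dimension one, disorder should be relevant if the homogeneous exponent $\nu$ is below $2/\min(a,1)$, and irrelevant if it is above. The two predictions differ only for $a<1$.

For the pinning model in a Gaussian environment, Berger \cite{B13} showed that the transition disappears when $a<1$. The delocalized phase is replaced by a region where the free energy is positive but extremely small. In this paper we compute how small it is throughout that region.

\subsection{The disordered pinning model}
Let $\tau=(\tau_i)_{i\ge0}$ be a recurrent renewal process of law $\bP$, with $\tau_0=0$, increments $\xi_i=\tau_i-\tau_{i-1}$ and
\[
K(n):=\bP(\xi_1=n)=\varphi(n)\,n^{-1-\alpha}>0\qquad(n\ge1),
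\]
where $\alpha\ge0$ and $\varphi$ is slowly varying. Given a centered, stationary, ergodic environment $\omega$ of law $\bbP$ and unit variance, and parameters $\beta\ge0$, $h\in\mathbb R$, set
\[
Z_N=\bE\Big[\exp\Big(\sum_{n=1}^N(h+\beta\omega_n)\ind_{\{n\in\tau\}}\Big)\ind_{\{N\in\tau\}}\Big],\qquad \tf(\beta,h)=\lim_{N\to\infty}\frac1N\log Z_N .
\]
The limit exists a.s.\ and in $L^1$, and is deterministic and non-negative \cite[Ch.~4]{G07}.

The homogeneous free energy $\tf(h)=\tf(0,h)$ vanishes for $h\le0$. On $[0,\infty)$ it is the inverse function of $\Phi(s)=-\log\bE[e^{-s\xi_1}]$. If $\alpha>0$, it is regularly varying at $0^+$ with index $\nu=\max(1,1/\alpha)$ \cite[Th.~2.1]{G07}. Jensen's inequality and the bound $\omega_n\ind_{\{n\in\tau\}}\le|\omega_n|$ give
\begin{equation}\label{jensen}
\tf(h)\le\tf(\beta,h)\le\tf(h)+\beta .
\end{equation}

\subsection{The case of an IID environment}
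Here the Harris criterion is a theorem. Weak disorder leaves the critical behavior unchanged for $\alpha<1/2$ \cite{A08}. For $\alpha>1/2$ it smooths the transition \cite{GT06} and shifts the critical point \cite{DGLT}. See \cite{G11} for a full account.

\subsection{The long-range correlated Gaussian environment}
We work under the following assumption, which makes $\omega$ mixing.

\begin{hyp}
The sequence $(\omega_n)_{n\in\mathbb Z}$ is centered, stationary and Gaussian. Its correlations $\rho_n=\bbE[\omega_0\omega_n]$ satisfy $\rho_0=1$ and $\rho_n\sim c_0n^{-a}$ as $n\to\infty$, with $c_0>0$ and $0<a\le1$.
\end{hyp}

Summable correlations ($a>1$) are studied in \cite{B13,P13,BP15,GLZ}. In particular, the annealed exponent equals $\nu$ for $a>2$ \cite{B13,P13}, and the quenched transition is at least of second order \cite{B13}. The result closest to ours is \cite[Theorem~6, arXiv numbering]{B13}: if $a<1$ and all $\rho_n\ge0$, then
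\begin{equation}\label{berger}
\tf(\beta,h)\ge\exp\Big(-c\,|h|\,(|h|/\beta^2)^{1/(1-a)}\Big)\qquad(h\le-1).
\end{equation}
The transition also disappears in the hierarchical model \cite{BT13}, and bounded environments with a related behavior are treated in \cite{B14}. We know of no upper bound matching \eqref{berger}.

Later work on $a<1$ concerns scaling limits of partition functions in part of the region $\nu<2/a$ \cite{LSWZ,SWW}. The authors of \cite{SWW} point out that, in the absence of a critical exponent, a new criterion is needed in the region $\nu>2/a$.

\smallskip
Section~\ref{sec:results} contains the results. In Section~\ref{sec:prelim} we prove two general bounds on the free energy. Section~\ref{sec:ann} constructs the pseudo-critical point from a truncated annealed model, and Section~\ref{sec:proofs} establishes the asymptotics. Estimates on the Gaussian energy are proved in the Appendix.

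\section{Main results}\label{sec:results}

Except in Sections \ref{sec:a1} and \ref{sec:a1proof}, we assume $a<1$.

\subsection{The rate function}
For $x\in[0,1]$ let $\tf^*(x)=\sup_v(xv-\tf(v))$, the entropic cost per site of a contact density $x$. It is convex, and $0\le\tf^*(x)\le K_0x$ with $K_0=-\log K(1)$. A \emph{profile} is a compactly supported step function $f:\mathbb R\to[0,1]$. For $u>0$, its energy and its cost are
\[
\cE(f)=c_0\iint\frac{f(x)f(y)}{|x-y|^a}\,dx\,dy,\qquad \cC_u(f)=\int\big(uf(x)+\tf^*(f(x))\big)\,dx .
\]
We define
\begin{equation}\label{defI}
\kappa(u)=\sup_{f\ne0}\frac{\cE(f)}{\cC_u(f)^{2-a}},\qquad
I(\beta,u)=\left(\frac{2(1+\alpha)^a}{a^a(2-a)^{2-a}\,\beta^2\kappa(u)}\right)^{1/(1-a)} .
\end{equation}
The ratio defining $\kappa(u)$ is invariant under dilations. Let $\kappa_0=\cE(\ind_{(0,1]})=\frac{2c_0}{(1-a)(2-a)}$.

\begin{proposition}\label{prop:kappa}
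For all $u>0$ we have $\kappa_0(u+K_0)^{a-2}\le\kappa(u)\le\kappa_0u^{a-2}$. Moreover, up to constant factors depending only on $a$ and $c_0$,
\[
\kappa(u)\asymp\sup_{v\ge u}\ \tf(v)^a/v^2 .
\]
\end{proposition}

\subsection{Sharp asymptotics of the free energy}

\begin{theorem}\label{thm:main}
Let $\alpha\ge0$ and $u_0>0$. As $u/\beta^2\to\infty$, uniformly in $u\ge u_0$,
\[
-\log\tf(\beta,-u)\sim I(\beta,u).
\]
In particular, for fixed $\beta>0$ and $h\to-\infty$,
\[
-\log\tf(\beta,h)\sim\frac1{2-a}\left(\frac{(1-a)(1+\alpha)^a}{c_0\,a^a}\right)^{1/(1-a)}|h|\left(\frac{|h|}{\beta^2}\right)^{1/(1-a)} .
\]
\end{theorem}

Thus the exponents in \eqref{berger} are the right ones, the constant is identified, and the sign condition is unnecessary, as was expected in \cite{B13}.

The formula has a simple interpretation. On stretches of frequency $e^{-t}$, a profile of cost $y$ can collect a reward $\beta\sqrt{2t\kappa(u)y^{2-a}}$. Jumping from one such stretch to the next costs $(1+\alpha)t$. The weighted arithmetic-geometric mean inequality gives, for all $y,t>0$,
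\begin{equation}\label{amgm}
\beta\sqrt{2t\,\kappa(u)\,y^{2-a}}\le\Big(\frac t{I(\beta,u)}\Big)^{(1-a)/2}\big(y+(1+\alpha)t\big),
\end{equation}
with equality for $y=\frac{2-a}a(1+\alpha)t$. So $I(\beta,u)$ is the value of $t$ at which this strategy becomes profitable. The main difficulty is to rule out all other strategies.

\subsection{Approaching the pseudo-critical point}
At weak disorder the restriction $u\ge u_0$ can be removed, provided $u$ is measured from a suitably shifted origin. We write $x_+=\max(x,0)$, with $2/0=\infty$.

\begin{theorem}\label{thm:whole}
Let $\alpha>0$ and $0<\mu<2/(2-a\nu)_+$. There is a function $h_*(\beta)$, tending to $0$ with $\beta$, such that as $\beta\to0$, uniformly in $u\ge\beta^\mu$,
\[
-\log\tf(\beta,h_*-u)\sim I(\beta,u)\qquad\text{and}\qquad\tf(\beta,h_*+u)\sim\tf(u).
\]
\end{theorem}

The second relation shows that $h_*$ is where the first one stops being true, and it is used in the proof of the first. It is a quenched counterpart of the comparison with $\tf(u)$ obtained in \cite[Theorem~4]{B13} for the annealed model with $a>2$. By Proposition~\ref{prop:kappa}, the rate detects the Weinrib--Halperin threshold.

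\smallskip
\textbullet\ If $\nu>2/a$, every $\mu$ is allowed and $\kappa(0^+)<\infty$. The quantity $-\beta^{2/(1-a)}\log\tf(\beta,h)$ jumps from a positive constant to $0$ across a window narrower than any prescribed power of $\beta$.

\textbullet\ If $\nu<2/a$, then $I(\beta,u)\asymp\big(u^2\beta^{-2}\tf(u)^{-a}\big)^{1/(1-a)}$ for $u\le1$, so the rate vanishes as $u\downarrow0$. The threshold on $\mu$ is optimal. Indeed, for $\mu>2/(2-a\nu)$ we have $I(\beta,\beta^\mu)\to0$, while $-\log\tf(\beta,h_*-\beta^\mu)\to\infty$ by \eqref{jensen}.

\textbullet\ If $\nu=2/a$, every $\mu$ is allowed, and $\kappa(0^+)<\infty$ if and only if $\tf(v)=O(v^{2/a})$ as $v\downarrow0$.

\smallskip
We do not describe the free energy inside the window $|h-h_*|<\beta^\mu$.

\subsection{The borderline case}\label{sec:a1}
The bound \eqref{berger} does not cover $a=1$.

\begin{theorem}\label{thm:a1}
If $a=1$, then $\tf(\beta,h)>0$ for all $\alpha\ge0$, $\beta>0$ and $h\in\mathbb R$, and
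\[
\log\log\frac1{\tf(\beta,h)}\sim\frac{(1+\alpha)|h|}{c_0\beta^2}\qquad\text{as }h\to-\infty .
\]
\end{theorem}

The proofs use several classical ideas: the rare-stretch strategy \cite{GT06,B13}, fractional moments combined with a change of measure \cite{DGLT}, and the second moment method \cite{A08}. The annealed estimates adapt the quasi-renewal property of \cite{B13} to the sequence of increments, which is the point of view of \cite{P13}. The upper bound rests on Lemma~\ref{lem:stop}, applied in an environment where the profitable stretches are penalized and to trajectories cut into blocks of equal cost.

\section{Preliminary observations on the free energy}\label{sec:prelim}

Constants $c,C$ depend only on $K$, $\rho$ and parameters that are held fixed. For an interval $S$ of integers, let
\[
Y(S)=1+\sum_{k\ge1}\ \sum_{x_1<\dots<x_k\in S}\ \prod_{i=1}^ke^{h+\beta\omega_{x_i}}\prod_{i=2}^kK(x_i-x_{i-1}),\qquad Y_N=Y(\{1,\dots,N\}).
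\]
Since $\min_{n\le N}K(n)\ge(2N)^{-C}$, we have $Z_N\le Y_N\le(2N)^Ce^{-h-\beta\omega_{N+1}}Z_{N+1}$. Hence $\frac1N\log Y_N\to\tf(\beta,h)$. If $\{1,\dots,N\}$ is split into intervals $S_1,\dots,S_m$, then
\begin{equation}\label{mult}
(2N)^{-Cm}\prod_jY(S_j)\le Y_N\le\prod_jY(S_j).
\end{equation}

\begin{lemma}\label{lem:rare}
We have $N\tf(\beta,h)\le\bbE\log Y_N$. For $\eps>0$ and any $\chi=\chi(\omega_1,\dots,\omega_N)\in[0,1]$ with $p=\bbE\chi>0$,
\[
N\tf(\beta,h)\ge\bbE[\chi\log Y_N]-p\big[(1+\alpha+\eps)\log(N/p)+C_\eps\big].
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mult}. For the second, cut $\mathbb N$ into blocks $B_j$ of length $N$. Using independent coins, mark $B_j$ with probability $\chi((\omega_i)_{i\in B_j})$. Let $j_1<j_2<\cdots$ be the marked indices, and $j_0=0$. We have $K(d)\ge cd^{-1-\alpha-\eps}$, and a sum of numbers $\ge2$ is at most their product. Keeping only contacts in marked blocks, we get
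\[
Y_{j_nN}\ge\prod_{l=1}^nc\,\big(2N(j_l-j_{l-1})\big)^{-1-\alpha-\eps}\,Y(B_{j_l}).
\]
Take logarithms, use $\sum_l\log(j_l-j_{l-1})\le n\log(j_n/n)$, and divide by $j_n$. The ergodic theorem, which gives in particular $n/j_n\to p$, concludes the proof.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $(V_n)$ be stationary and integrable, and let $Z_N^V$ be the partition function with $V_n$ in place of $h+\beta\omega_n$. Let $\sigma\ge1$ be a bounded stopping time for $(\xi_i)$, and let $\lambda\ge0$. Then
\[
\limsup_N\frac1N\bbE\log Z_N^V\le\lambda+\bbE(\log A)_+,\qquad A=\bE\Big[\exp\Big(\sum_{i=1}^\sigma V_{\tau_i}-\lambda\tau_\sigma\Big)\Big].
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite and that $\sigma\le k$. Let $A_x$ denote $A$ in the environment shifted by $x$. Iterating $\sigma$ gives times $0=\sigma_0<\sigma_1<\cdots$; put $x_m=\tau_{\sigma_m}$. By the renewal property,
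\[
M_m=\exp\Big(\sum_{i\le\sigma_m}V_{\tau_i}-\lambda x_m\Big)\prod_{l<m}A_{x_l}^{-1}
\]
has $\bP$-mean $1$. If $\tau_j=N$, let $m\le N$ be the largest index with $\sigma_m\le j$. Then $j-\sigma_m<k$, and $x_0,\dots,x_{m-1}$ are distinct and smaller than $N$. Summing over $m$,
\[
Z^V_N\le(N+1)\exp\Big(\lambda N+k\max_{n\le N}|V_n|\Big)\prod_{x=0}^{N-1}\max(A_x,1).
\]
It remains to note that $\bbE\max_{n\le N}|V_n|=o(N)$.
\end{proof}

For $0\le n\le d$, the cost of the flat profile of mass $n$ and length $d$ is
\[
\cC_u(n,d)=un+J(n,d),\qquad J(n,d)=d\,\tf^*(n/d)=\sup_{s\ge0}\big(n\Phi(s)-sd\big).
\]
It is subadditive in $(n,d)$, non-increasing in $d$, and at most $(u+K_0)n$. Applying \eqref{defI} to this profile gives
\begin{equation}\label{flat}
\kappa_0\,n^2d^{-a}\le\kappa(u)\,\cC_u(n,d)^{2-a}.
\end{equation}
We also note that a sum of $n$ distinct variables $\omega_i$ has variance at most $Cn^{2-a}$.

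\section{A truncated annealed model}\label{sec:ann}

Let $\alpha>0$, fix $\mu<\mu_0<2/(2-a\nu)_+$ and put $v_0=\beta^{\mu_0}$. Throughout this section $\beta$ is small. By Proposition~\ref{prop:kappa}, $\kappa(v)=v^{-(2-a\nu)_++o(1)}$ as $v\downarrow0$. So we can fix $\zeta\in(0,1/2)$ such that
\begin{equation}\label{zeta}
\beta^2\kappa(v_0)\le\beta^{4\zeta}.
\end{equation}

\begin{proposition}\label{prop:right}
There is $h_*(\beta)\to0$, equal to $0$ if $\alpha\ge1$, such that for every $\eps\in(0,1)$, all small $\beta$ and all $v\ge v_0$,
\[
\tf((1-\eps)v)\le\tf(\beta,h_*+v)\le\tf((1+2\eps)v).
\]
\end{proposition}

By regular variation, this implies the second relation of Theorem~\ref{thm:whole}.

\subsection{The quasi-renewal property}
Let $0<\alpha<1$. Call a pair of indices $i<j$ \emph{admissible} if $\cC_{v_0}(j-i,\tau_j-\tau_i)\le\beta^{-\zeta}$. By \eqref{flat} and \eqref{zeta}, an admissible pair satisfies
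\begin{equation}\label{adm}
j-i\le\beta^{-\zeta-\mu_0},\qquad\beta^2(j-i)^2\le\beta^\zeta(\tau_j-\tau_i)^a .
\end{equation}
Let $G_n$ be the event that all pairs in $\{0,\dots,n\}$ are admissible, and define
\[
H_n=\beta^2\sum_{0\le i<j\le n}\rho_{\tau_j-\tau_i}\ind_{\{(i,j)\text{ admissible}\}} .
\]
By \eqref{adm}, the terms with $i<l\le j$ have, for each $l$, total absolute value at most $C\beta^\zeta\log(1/\beta)\le b:=\beta^{\zeta/2}$. Hence:
\begin{itemize}
\item[(Q)] cutting the trajectory at a given index changes $H_n$ by at most $b$; modifying one increment changes it by at most $2b$; and $|H_n|\le bn$.
\end{itemize}
In particular $P=\lim\frac1n\log\bE e^{H_n}$ exists, $|P|\le b$, and $|\log\bE e^{H_n}-nP|\le b$. We set
\[
h_*=-P-\beta^2/2,\qquad d\bQ_n=e^{H_n-nP}\,d\bP .
\]
The measure $\bQ_n$ has total mass in $[e^{-b},e^b]$.

\begin{lemma}\label{lem:Q}
The following hold uniformly in $n$ and in small $\beta$.
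\begin{enumerate}
\item[(i)] On $G_{n-1}$, $\ \bbE\exp\big(\sum_{i=1}^n(h_*+\beta\omega_{\tau_i})\big)=e^{H_n-nP+O(b)}$.
\item[(ii)] For $s\ge0$, $\ \log\bQ_n[e^{-s\tau_n}]=-n\Phi(s)+O(b)\big(1+n\min(\Phi(s),1)\big)$.
\item[(iii)] For $i<j\le n$ and $y\ge0$, $\ \bQ_n\big(J(j-i,\tau_j-\tau_i)\ge y\big)\le Ce^{-(1-Cb)y}$.
\item[(iv)] For $\theta>\alpha$ and $x\ge1$, $\ U(x):=\sum_{n\ge1}\bQ_n(\tau_n=x)\le C_\theta x^{\theta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side is $\exp(-nP+\beta^2\sum_{1\le i<j\le n}\rho_{\tau_j-\tau_i})$. On $G_{n-1}$ this double sum differs from $H_n$ only through pairs with $i=0$ or $j=n$. These contribute $O(b)$ by \eqref{adm}; for $j=n$ we use $\tau_n-\tau_i>\tau_{n-1}-\tau_i$.

(ii) Consider the probability measure proportional to $e^{-s\tau_n}\bQ_n$. By (Q), the conditional law of $\xi_i$ given the other increments has density in $[e^{-2b},e^{2b}]$ with respect to $K(x)e^{\Phi(s)-sx}$. The latter law has mean $\Phi'(s)$, so
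\[
-\partial_s\log\bQ_n[e^{-s\tau_n}]=(1+O(b))\,n\Phi'(s).
\]
Integrating gives an error $O(b)(1+n\Phi(s))$. The bound $|H_n-nP|\le2bn$ gives an error $O(bn)$.

(iii) By (Q) we may take $i=0$ and $j=n$. For $r>n$ choose $s$ with $\Phi'(s)=r/n$, so that $J(n,r)=n(\Phi(s)-s\Phi'(s))$. The function $\Phi-s\Phi'$ is increasing. Also $s\Phi'(s)/\Phi(s)\to\alpha<1$ as $s\downarrow0$, by the monotone density theorem \cite[\S1.7]{BGT}. Hence $\min(\Phi,1)\le C(\Phi-s\Phi')$. Chernoff's bound and (ii) give $\bQ_n(\tau_n\le r)\le Ce^{-(1-Cb)J(n,r)}$. This extends to $r=n$ by continuity, and proves the claim because $J(n,\cdot)$ is non-increasing.

(iv) Take $0<\alpha'<\alpha<\alpha''$. By (ii),
\[
\Gamma(x):=\sum_{n\ge0}\bQ_n(\tau_n\le x)\le C/\Phi(1/x)\le Cx^{\alpha''}.
\]
Fix an integer $q\ge1/(1-\alpha)$, and expand $x^q=(\sum_i\xi_i)^q$ on $\{\tau_n=x\}$. A monomial involves $j\le q$ increments, with powers $q_1,\dots,q_j$ summing to $q$. Cut the trajectory on both sides of each of them. The convolution of the functions $y^{q_l}K(y)\le Cy^{q_l-1-\alpha'}$ is at most $Cy^{q-1-j\alpha'}$, and this exponent is non-negative. Therefore
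\[
x^qU(x)\le C\sum_{j\le q}\Gamma(x)^{j+1}x^{q-1-j\alpha'} .
\]
It suffices to take $\alpha'$ and $\alpha''$ close to $\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:right}}
For $v\ge1$ the claim follows from \eqref{jensen}, so let $v_0\le v\le1$. Put $\ell_0=\log^2(1/\beta)$ and $k=\lceil\ell_0/v\rceil$. When $\alpha<1$, Lemma~\ref{lem:Q}(iii) and $v_0k\le\ell_0+1$ give
\begin{equation}\label{Gc}
\bQ_n(G_n^c)\le\exp(-\beta^{-\zeta}/3)\qquad(n\le k).
\end{equation}

\smallskip\noindent\textbf{Upper bound.}
Let $\lambda=\tf((1+\eps)v)$, which is at least $\beta^C$. We apply Lemma~\ref{lem:stop} with $V_n=h_*+v+\beta\omega_n$.

If $\alpha\ge1$, take $\sigma=k$. Then $\bbE A\le\exp(-\eps vk+C\beta^2k^{2-a})$, and $\beta^2k^{2-a}\to0$ because $\mu_0<2/(2-a)$. If $\alpha<1$, let $\sigma$ be the minimum of $k$ and the first $n$ for which $G_n$ fails. By Lemma~\ref{lem:Q}(i)--(ii) and \eqref{Gc},
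\[
\bbE A\le2e^{vk}\Big(\bQ_k[e^{-\lambda\tau_k}]+\sum_{n\le k}\bQ_n(G_n^c)\Big)\le Ce^{-\eps\ell_0}.
\]
In both cases $\bbE A=o(\lambda)$. So $\tf(\beta,h_*+v)\le(1+o(1))\lambda$, which is at most $\tf((1+2\eps)v)$ by convexity.

\smallskip\noindent\textbf{Lower bound.}
By \eqref{jensen} we may assume $\alpha<1$. Let $\lambda=\tf((1-\eps)v)$ and $y=(1-\eps)vk$, so that $\bQ_k[e^{-\lambda\tau_k}]=e^{-y+o(1)}$. The events $G_k^c$ and $\{\tau_k>2y/\lambda\}$ contribute a vanishing fraction of this. Hence there is $N\le2y/\lambda\le\beta^{-\mu_0\nu-o(1)}$ such that $E=G_k\cap\{\tau_k=N\}$ satisfies
\[
\bQ_k(E)\ge e^{\lambda N-y-o(\ell_0)} .
\]
Let $\hat Z=\bE[\exp(\sum_{i\le k}(h_*+\beta\omega_{\tau_i}));E]$. Then $\bbE\hat Z\sim\bQ_k(E)$, and we claim that
\begin{equation}\label{second}
\bbE\hat Z^2\sim(\bbE\hat Z)^2 .
\end{equation}
If so, $Y_N\ge e^{vk}\hat Z\ge e^{\lambda N+\eps\ell_0-o(\ell_0)}$ with probability tending to $1$. Recall that $Y_N\ge1$ and $\lambda N=O(\ell_0)$. Lemma~\ref{lem:rare} with $\chi=1$ then gives
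\[
N\tf(\beta,h_*+v)\ge\lambda N+\eps\ell_0-o(\ell_0)\ge\lambda N,
\]
as required.

To prove \eqref{second}, let $\hat\bQ$ be the probability on $E$ with $\bP$-density proportional to $\bbE\exp(\beta\sum_{i\le k}\omega_{\tau_i})$. Then $\hat\bQ\le e^{2\ell_0}\bQ_k$ on $E$, and
\[
\bbE\hat Z^2/(\bbE\hat Z)^2\le\hat\bQ^{\otimes2}[e^W],\qquad W=\beta^2\sum_{i,j=1}^k|\rho_{\tau_i-\tau'_j}| .
\]
Fix $\tau'\in E$, let $p=\beta^{-\zeta/4}$, and put $\psi(x)=p\beta^2\sum_{j\le k}|\rho_{x-\tau'_j}|$. By \eqref{adm}, an interval of length $r\ge1$ contains at most $2\beta^{\zeta/2-1}r^{a/2}$ of the points $\tau'_j$. Group these points according to their dyadic distance to a given interval $Q$ of length $r$. This gives
\[
\sum_{x\in Q}\psi(x)\le Cp\,\beta^{1+\zeta/2}\,r^{1-a/2},
\]
and in particular $\psi\le1$. By Lemma~\ref{lem:Q}(iv),
\[
\Theta:=\sup_x\sum_{z=1}^NU(z)\big(e^{\psi(x+z)}-1\big)\le C\beta^{\zeta/4}\cdot\beta N^{(\theta-a/2)_+}\log(2N).
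\]
Since $\mu_0\nu(\alpha-a/2)_+<1$, this tends to $0$ if $\theta$ is close to $\alpha$.

As in Khas'minskii's lemma, expand $e^{pW}=\prod_i(1+(e^{\psi(\tau_i)}-1))$ and cut the trajectory at the selected indices. By (Q), $\bQ_k[e^{pW};E]\le2\sum_{m\ge0}(2\Theta)^m\le4$. Jensen's inequality now gives $\hat\bQ^{\otimes2}[e^W]\le(4e^{2\ell_0})^{1/p}\to1$, which proves \eqref{second}.\qed

\section{Proof of the results on the disordered system}\label{sec:proofs}

\subsection{Scales and block profiles}
We prove that $-\log\tf(\beta,h)\sim I:=I(\beta,u)$, where $h=h_*-u$, in three situations at once:
\begin{itemize}
\item[(A)] $u\ge u_0$, $u/\beta^2\to\infty$, and $h_*=0$;
\item[(B)] $\alpha\ge1$, $\beta\to0$, $\beta^\mu\le u\le1$, and $h_*=0$;
\item[(C)] $0<\alpha<1$, $\beta\to0$, $\beta^\mu\le u\le1$, and $h_*$ is as in Section~\ref{sec:ann}.
\end{itemize}
Case (A) is Theorem~\ref{thm:main}. It also covers the range $u\ge1$ in Theorem~\ref{thm:whole}, because $\kappa(u')\sim\kappa(u)$ when $u'\sim u$.

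Write $\kappa=\kappa(u)$, $L=(1+u)/\beta^2$ and $\ell=(1+u)\log^2L$. Then $L\to\infty$, and Proposition~\ref{prop:kappa} and \eqref{zeta} give
\begin{equation}\label{scales}
L^c\le I/\ell\le L^C,\qquad \ell/u\le L^C,\qquad \beta^2+u+K_0+\log L=o(\ell),\qquad\beta^2\kappa\asymp I^{a-1}.
\end{equation}

We identify a function on $\mathbb Z$ with the step function taking the value $f(i)$ on the cell $(i-1,i]$. For such $f$, put
\[
X(f)=\beta\sum_if(i)\omega_i,\qquad\gU(f)=\sum_{i,j}\rho_{i-j}f(i)f(j),
\]
so that $\Var X(f)=\beta^2\gU(f)$. For an interval $Q$ write $g(Q)=\int_Qg$. A profile $g$ is \emph{light} if $\cC_u(g(Q),|Q|)\le2\ell$ for every $Q$. By Jensen's inequality, this holds whenever $\cC_u(g)\le2\ell$.

The next lemma, proved in the Appendix, says that light blocks interact only through their masses.

\begin{lemma}\label{lem:energy}
Let $S_1,\dots,S_m$ be consecutive intervals with integer endpoints, with $m=O(I/\ell)$ and $|S_j|\ge\ell/(u+K_0)$. Let $g_j$ be a light profile supported in $S_j$, and let $f_j=\frac{g_j(S_j)}{|S_j|}\ind_{S_j}$. Put $g=\sum g_j$, $f=\sum f_j$, and $f'=\sum\vartheta_jf_j$ with $\vartheta_j\in[0,1]$. Then $\beta^2\cE(f)=O(I)$ and, uniformly in all these choices:
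\begin{enumerate}
\item[(i)] $\gU(f')=(1+o(1))\cE(f')$;
\item[(ii)] $\cE(g)\le\sum_j\cE(g_j)+\cE(f)+o(I/\beta^2)$;
\item[(iii)] $\sum_jf(S_j)\min_{i\in S_j}(\rho*f)(i)\ge\cE(f)-o(I/\beta^2)$;
\item[(iv)] if $g$ is constant on cells, $\gU(g-f')\le\sum_j\gU(g_j)+\cE(f-f')+o(I/\beta^2)$.
\end{enumerate}
\end{lemma}

\subsection{Lower bound on the free energy}
Fix $\eps>0$, and let $t=(1+\eps)I$ and $y=\frac{2-a}a(1+\alpha)t$.

\smallskip\noindent\textbf{Choice of the profile.}
By dilation invariance there is a profile $g$ with $\cC_u(g)=y$ and $\cE(g)\sim\kappa y^{2-a}$. Its mass is at most $y/u\le L^C$. Let $R$ be a large fixed power of $L$. By \eqref{rearr} below, the part of $g$ where $g<1/R$ has energy at most $\kappa_0R^{-a}(y/u)^{2-a}=o(I/\beta^2)$. We delete this part and close the gaps in the support, which can only increase the energy. The support is now an interval starting at $0$, of length at most $L^C$.

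Cut the support at integer points into intervals $S_1,\dots,S_m$, each of cost between $\ell$ and $2\ell$, and a remainder of cost less than $\ell$, which we discard. Each piece has energy at most $\kappa(2\ell)^{2-a}=o(\ell/\beta^2)$. Let $f$ be the flattened profile of Lemma~\ref{lem:energy}, with masses $n_j=f(S_j)$, lengths $d_j=|S_j|$ and support $(0,N]$. By convexity of $\tf^*$ and Lemma~\ref{lem:energy}(i)--(ii),
\[
\cC_u(f)\le y,\qquad s^2:=\Var X(f)\sim\beta^2\kappa y^{2-a}\asymp I .
\]

\smallskip\noindent\textbf{Shift of the environment.}
Let $d\tilde\bbP=D\,d\bbP$, where $D=\exp(\sqrt{2t}\,X(f)/s-t)$. Under $\tilde\bbP$, the variable $\beta\omega_i$ is shifted by $\sqrt{2t}\,\beta^2(\rho*f)(i)/s$. Let $v_j$ be the smallest shift on $S_j$. By Lemma~\ref{lem:energy}(iii),
\[
\sum_jn_jv_j\ge\sqrt{2t}\,s-o(I).
\]

Fix a small $\eta>0$. We eventually have, for all real $v$,
\[
\tf(\beta,h+v)\ge\tf\big((1-\eta)(v-(1+\eta)u)\big).
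\]
This follows from \eqref{jensen} in cases (A) and (B). In case (C) it follows from Proposition~\ref{prop:right}, since $\eta u\ge v_0$. Using $d\,\tf(w)\ge nw-J(n,d)$, we deduce
\[
d_j\tf(\beta,h+v_j)\ge(1-\eta)n_jv_j-\cC_u(n_j,d_j).
\]
Now use \eqref{mult}, the first part of Lemma~\ref{lem:rare}, and $m\log(2N)=o(I)$:
\[
\tilde\bbE\log Y_N\ge(1-\eta)\sqrt{2t}\,s-y-o(I)\ge(1+\eps)^{(1-a)/2}(1+\alpha)t-O(\eta)t .
\]
The last step is the equality case of \eqref{amgm}.

\smallskip\noindent\textbf{Rare stretches.}
Let $t'=(1+\eta)t$ and $\chi=\min(1,De^{-t'})$. Under $\tilde\bbP$, $\log D$ is Gaussian with mean $t$ and variance $2t$. So $\tilde\bbP(D>e^{t'})\le e^{-\eta^2t/4}$, and $p=\bbE\chi\in[\frac12e^{-t'},e^{-t'}]$. Moreover $0\le\log Y_N\le N\log2+\sum_{i\le N}(h+\beta\omega_i)_+$, whose $L^2(\tilde\bbP)$ norm is at most $I^C$. Therefore
\[
\bbE[\chi\log Y_N]\ge e^{-t'}\,\tilde\bbE[\log Y_N;D\le e^{t'}]\ge p\,(\tilde\bbE\log Y_N-1).
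\]
If $\eta$ is small compared with $\eps$, Lemma~\ref{lem:rare} (with $\eta$ in place of $\eps$) yields $N\tf(\beta,h)\ge p$. Hence
\[
-\log\tf(\beta,h)\le(1+\eta)(1+\eps)I+o(I).
\]

\subsection{Upper bound on the free energy}
Fix $\eps\in(0,1)$ and let $t=(1-\eps)I$. Choose $q$ with $(1-\eps)^{(1-a)/2}<q<1$, and set
\[
\gamma=\min\Big(1,\frac1{q(1+\alpha)}\Big),\qquad m=\Big\lceil\frac{2I}{\gamma(1-q)\ell}\Big\rceil .
\]
Either $\gamma=1$ or $\gamma(1+\alpha)>1$. Hence $\bar K(r)=\sup_{x\ge r}K(x)$ satisfies $\sum_{r\ge1}\bar K(r)^\gamma<\infty$.

\smallskip\noindent\textbf{Step 1: blocks of equal cost.}
Let $\sigma$ be the first $n$ for which the event
\[
E_n=\{\cC_u(n-i,\tau_n-\tau_i)>\ell\ \text{ for some }0\le i<n\}
\]
occurs. Then $\ell/(u+K_0)\le\sigma\le\ell/u+1$. By subadditivity, $\cC_u(\sigma,\tau_\sigma)\le\ell+u+K_0$.

The indicator of $\{\tau_1,\dots,\tau_\sigma\}$ is light. Indeed, apart from a mass at most $2$, its restriction to an interval is carried by a subinterval $(\tau_i,\tau_j]$ with $j<\sigma$.

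Define the annealed weight of a block,
\[
w(n,d)=\bbE\,\bE\Big[e^{\sum_{i=1}^n(h+\beta\omega_{\tau_i})};\,\sigma=n,\ \tau_n=d\Big].
\]
We claim that
\begin{equation}\label{block}
\sum_{n,d}w(n,d)^\gamma\le e^{-\gamma\ell+o(\ell)} .
\end{equation}
In cases (A) and (B), put $\bQ_n=\bP$. Then (Q) is trivial, Lemma~\ref{lem:Q}(iii) is Chernoff's bound, and $\beta^2\sigma^{2-a}=o(\ell)$. In case (C), $\{\sigma=n\}\subset G_{n-1}$, so Lemma~\ref{lem:Q}(i) applies. In all cases,
\[
w(n,d)\le e^{-un+o(\ell)}\,\bQ_n(E_n,\tau_n=d).
\]
On $\{\tau_n=d\}$ some increment is at least $d/n$. Replacing it by $1$ preserves $E_n$, and this map is injective once $d$ and the index of the increment are given. By (Q) and Lemma~\ref{lem:Q}(iii),
\[
\bQ_n(E_n,\tau_n=d)\le Cn\bar K(d/n)\,\bQ_n(E_n)\le Cn^2\bar K(d/n)\,e^{un-\ell+o(\ell)} .
\]
Since $n\le L^C$, this proves \eqref{block}.

\smallskip\noindent\textbf{Step 2: penalizing the profitable stretches.}
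Let $R$ be a large fixed power of $L$, such that
\begin{equation}\label{R}
\beta^2\big(m(\ell/u+1)\big)^2R^{-a}=o(I).
\end{equation}
A \emph{cluster} is a profile $\sum_j\frac{n_j}{d_j}\ind_{S_j}$, where the $S_j$ are at most $m$ consecutive intervals with integer endpoints, $d_j=|S_j|\le R$, and $1\le n_j\le d_j$ are integers. A cluster $f$ is \emph{exceptional} if $X(f)>\sqrt{2t\Var X(f)}$. A site is \emph{bad} if it lies in the support of an exceptional cluster.

A given site belongs to at most $m^2R^{2m+1}=e^{o(I)}$ clusters, so it is bad with probability at most $e^{-t+o(I)}$. Put $V_i=h+\beta\omega_i-I^2\ind_{\{i\text{ bad}\}}$. Apply Lemma~\ref{lem:stop} with $\lambda=0$ and with the $m$-th iterate of $\sigma$ as stopping time. Since $(\log A)_+\le A^\gamma/\gamma$,
\begin{equation}\label{penal}
\tf(\beta,h)\le I^2e^{-t+o(I)}+\gamma^{-1}\,\bbE A^\gamma .
\end{equation}

\smallskip\noindent\textbf{Step 3: decomposition by skeletons.}
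The \emph{skeleton} $\mathbf s=(n_j,d_j)_{j\le m}$ records the numbers of steps and the lengths of the $m$ blocks. It determines intervals $S_j$ and the profile $f=\sum_j\frac{n_j}{d_j}\ind_{S_j}$.

The blocks with $d_j>R$ separate the others into maximal runs. The restrictions $f^1,f^2,\dots$ of $f$ to these runs are clusters. Put $X_r=X(f^r)$ and $s_r^2=\Var X_r$, and let $\Omega_{\mathbf s}$ be the event that no $f^r$ is exceptional.

Let $A_{\mathbf s}$ be the contribution of the trajectories with skeleton $\mathbf s$ to $A$, computed without the penalty. The right endpoint of each $S_j$ is a contact, so
\begin{equation}\label{split}
A\le\sum_{\mathbf s}A_{\mathbf s}\ind_{\Omega_{\mathbf s}}+e^{-I^2}\sum_{\mathbf s}A_{\mathbf s}.
\end{equation}
Apply Lemma~\ref{lem:energy}(iv) with $g$ the indicator of the contacts. For every $f'$ as in that lemma,
\begin{equation}\label{tilt}
\bbE\big[A_{\mathbf s}e^{-X(f')}\big]\le\exp\Big(\tfrac12\beta^2\cE(f-f')+o(I)\Big)\prod_jw(n_j,d_j).
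\end{equation}
Taking $f'=0$ and using \eqref{block}, we get $\sum_{\mathbf s}\bbE A_{\mathbf s}\le e^{O(I)}$. So the $\gamma$-th moment of the last term in \eqref{split} is at most $e^{-I}$.

\smallskip\noindent\textbf{Step 4: the fractional moment.}
Fix $\mathbf s$ and put
\[
\theta_r=\min(\gamma,\sqrt{2t}/s_r),\qquad t_r=\tfrac12\theta_r^2s_r^2\le t,\qquad\Xi=\sum_r\theta_rX_r,\qquad f'=\sum_r(1-\theta_r)f^r .
\]
On $\Omega_{\mathbf s}$ we have $(\gamma-\theta_r)X_r\le(\gamma-\theta_r)\theta_rs_r^2$, because either $\theta_r=\gamma$ or $\theta_rs_r=\sqrt{2t}$. Also
\[
\gamma X(f')=(1-\gamma)\Xi+\sum_r(\gamma-\theta_r)X_r .
\]
H\"older's inequality therefore gives
\[
\bbE\big[A_{\mathbf s}^\gamma\ind_{\Omega_{\mathbf s}}\big]\le\bbE\big[A_{\mathbf s}e^{-X(f')}\big]^\gamma\ \bbE\big[e^{\Xi}\big]^{1-\gamma}\exp\Big(\sum_r(\gamma-\theta_r)\theta_rs_r^2\Big).
\]
Distinct runs are more than $R$ apart, and a block with $d_j>R$ creates a potential at most $Cn_jR^{-a}$. By \eqref{R} and Lemma~\ref{lem:energy}(i), both $\frac12\Var\Xi$ and $\frac12\beta^2\cE(f-f')$ are thus equal to $\sum_rt_r+o(I)$. With \eqref{tilt}, we obtain
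\[
\bbE\big[A_{\mathbf s}^\gamma\ind_{\Omega_{\mathbf s}}\big]\le\exp\Big(\sum_r\big(\gamma\sqrt{2t_r}\,s_r-t_r\big)+o(I)\Big)\prod_jw(n_j,d_j)^\gamma .
\]

Let $y_r=\cC_u(f^r)$. Then $s_r^2\le(1+o(1))\beta^2\kappa y_r^{2-a}$. Since $t_r\le(1-\eps)I$, \eqref{amgm} gives $\sqrt{2t_r}\,s_r\le q(y_r+(1+\alpha)t_r)$. By the choice of $\gamma$,
\[
\gamma\sqrt{2t_r}\,s_r-t_r\le\gamma qy_r .
\]
Finally, $\sum_ry_r\le m(\ell+u+K_0)=m\ell+o(I)$. Summing over $\mathbf s$ with \eqref{block},
\[
\bbE\Big[\Big(\sum_{\mathbf s}A_{\mathbf s}\ind_{\Omega_{\mathbf s}}\Big)^\gamma\Big]\le e^{-\gamma(1-q)m\ell+o(I)}\le e^{-I}.
\]
By \eqref{penal}, $-\log\tf(\beta,h)\ge(1-\eps)I-o(I)$. Since $\eps$ is arbitrary, Theorems~\ref{thm:main} and~\ref{thm:whole} are proved.\qed

\subsection{The borderline case, proof of Theorem \ref{thm:a1}}\label{sec:a1proof}
Let $h=-u$ with $u\to\infty$, and fix $\eps\in(0,1)$. A sum of $k$ distinct variables $\omega_i$ has variance at most $(2c_0+o(1))k\log k$, with asymptotic equality for consecutive ones.

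Take $\gamma=\min(1,\frac{1+\eps}{1+\alpha})$ and an integer $k$ with $\log k\sim(1-\eps)u/(\gamma c_0\beta^2)$. Lemma~\ref{lem:stop} with $\sigma=k$ and $\lambda=0$ gives
\[
\tf(\beta,h)\le\gamma^{-1}\Big(\sum_nK(n)^\gamma\Big)^k\exp\big(-\gamma uk+(c_0+o(1))\gamma^2\beta^2k\log k\big)\le e^{-k}.
\]

Conversely, take $N$ with $\log N\sim(1+\eps)(1+\alpha)u/(c_0\beta^2)$, and let $t=uN/(1+\alpha)$. Let $\chi$ be the indicator that $\sum_{i\le N}\omega_i$ exceeds $\sqrt{2t}$ standard deviations, so that $p=e^{-(1+o(1))t}$. When $\chi=1$, the trajectory visiting every site gives
\[
\log Y_N\ge\big(2\sqrt{1+\eps}-1-o(1)\big)(1+\alpha)t .
\]
By Lemma~\ref{lem:rare}, $\tf(\beta,h)\ge p/N$. Hence $\log\log(1/\tf(\beta,h))\le(1+o(1))\log N$. Letting $\eps\downarrow0$ proves the asymptotics. Positivity for all $h$ follows by monotonicity.\qed

\appendix
\section{Estimates on the Gaussian energy}

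\subsection{Proof of Proposition \ref{prop:kappa}}
For a profile $f$, the map $x\mapsto\int_{-\infty}^xf$ is $1$-Lipschitz. It sends $f(x)\,dx$ to Lebesgue measure on $[0,\int f]$. Hence
\begin{equation}\label{rearr}
\cE(f)\le\kappa_0\Big(\int f\Big)^{2-a}.
\end{equation}
This gives $\kappa(u)\le\kappa_0u^{a-2}$. The choice $f=\ind_{(0,1]}$ gives $\kappa(u)\ge\kappa_0(u+K_0)^{a-2}$.

Let $T=\sup_{v\ge u}\tf(v)^av^{-2}$. For $v\ge u$ put $x=\tf(v)/v\le1$. Convexity of $\tf$ gives $\tf^*(x)\le xv$. Testing with $f=x\ind_{(0,1]}$, we get $\kappa(u)\ge2^{a-2}\kappa_0T$.

Conversely, for $x\in(0,1]$ let $v=(x/2)^{a/(2-a)}T^{-1/(2-a)}$. If $v\ge u$, then $\tf(v)\le T^{1/a}v^{2/a}=vx/2$, so $\tf^*(x)\ge vx/2$. If $v<u$, then $ux\ge vx$. In both cases
\[
ux+\tf^*(x)\ge c\,T^{-1/(2-a)}x^{2/(2-a)} .
\]
The Hardy--Littlewood--Sobolev inequality \cite[Th.~4.3]{LL} states that $\cE(f)\le C(\int f^{2/(2-a)})^{2-a}$. Thus $\kappa(u)\le CT$.\qed

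\subsection{Proof of Lemma \ref{lem:energy}}
Each $f_j$ has cost at most $2\ell$. So it is light, and $\beta^2\cE(f)\le\beta^2\kappa(2m\ell)^{2-a}=O(I)$. We write $\cE(\cdot,\cdot)$ and $\gU(\cdot,\cdot)$ for the associated bilinear forms.

\smallskip\noindent\textbf{Comparison of the kernels.}
Let $\bar\rho_n=\cE(\ind_{(0,1]},\ind_{(n,n+1]})$, so that $\bar\rho_n>0$ and $\bar\rho_n\sim\rho_n$. For every $\eps>0$,
\begin{equation}\label{kernels}
|\rho_n-\bar\rho_n|\le\eps\bar\rho_n+C_\eps\ind_{\{|n|\le C_\eps\}} .
\end{equation}
Within distance $C_\eps$ of $S_j$ we have $\bar\rho*\ind_{S_j}\ge c_\eps|S_j|^{1-a}$, and $|S_j|\to\infty$. By linearity,
\begin{equation}\label{pointwise}
\rho*f'=(1+o(1))\,\bar\rho*f'\quad\text{uniformly on }\mathbb Z .
\end{equation}
This proves (i).

\smallskip\noindent\textbf{Decomposition over intervals.}
Let $\Pi$ be the measure $c_0a(1+a)r^{-2-a}\,dr\,dx$ on intervals $Q=(x,x+r]$. Direct integration gives
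\[
\cE(g,g')=\int g(Q)g'(Q)\,\Pi(dQ).
\]
Let $\Pi'$ be the restriction of $\Pi$ to the intervals containing an endpoint of some $S_j$, and let $\|\cdot\|$ be the norm of $L^2(\Pi')$.

By lightness and \eqref{flat}, $g_j(Q)^2\le\min\big(r^2,\,C\kappa\ell^{2-a}r^a,\,(2\ell/u)^2\big)$ when $|Q|=r$. For any point $z$, \eqref{scales} then gives
\[
\beta^2\int_{Q\ni z}g_j(Q)^2\,\Pi(dQ)\le C\beta^2+C\beta^2\kappa\ell^{2-a}\log L=o(\ell).
\]
Let $\underline f(Q)=\sum_{j:S_j\subset Q}f(S_j)$. For $\Pi'$-almost every $Q$, the difference $g(Q)-\underline f(Q)$ is a sum of at most two terms $g_j(Q)$, and in each of them $Q$ contains an endpoint of $S_j$. The same is true with $f$ in place of $g$. Therefore
\begin{equation}\label{straddle}
\|g-\underline f\|^2+\|f-\underline f\|^2=o(I/\beta^2).
\end{equation}
For the intervals inside a single block, we use \eqref{flat} again:
\begin{equation}\label{diag}
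\sum_j\cE(g_j+f_j,f_j)\le C\sum_jf(S_j)^2|S_j|^{-a}\le Cm\kappa\ell^{2-a}=o(I/\beta^2).
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
Only intervals meeting two blocks contribute to $\sum_{j\ne j'}\cE(g_j,g_{j'})$. By \eqref{straddle}, this sum is at most $\|g\|^2\le\cE(f)+o(I/\beta^2)$, which is (ii).

For $i\in S_j$ we have $(\bar\rho*f)(i)\ge\int_{Q\supset S_j}f(Q)\,\Pi(dQ)$. Hence
\[
\sum_jf(S_j)\min_{S_j}\bar\rho*f\ge\int\underline f(Q)f(Q)\,\Pi'(dQ)=\cE(f)-o(I/\beta^2),
\]
by \eqref{straddle} and \eqref{diag}. With \eqref{pointwise}, this is (iii).

Finally, at most $C_\eps m=o(I/\beta^2)$ pairs of sites in different blocks are within distance $C_\eps$. So (ii) and \eqref{kernels} give
\[
\gU(g)\le\sum_j\gU(g_j)+\cE(f)+o(I/\beta^2).
\]
By \eqref{pointwise}, \eqref{straddle} and \eqref{diag},
\[
\gU(g,f')=(1+o(1))\cE(g,f')=\cE(f,f')+o(I/\beta^2).
\]
Expanding $\gU(g-f')$ and using (i) gives (iv).\qed

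\end{document}
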